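# Tight Limits for Total Completion Time Scheduling Under Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scheduling under scenarios, one assignment of jobs to identical machines has to serve $K$ given subsets of the jobs. Bosman et al. asked whether total completion time problems in this model are fixed-parameter tractable in $K$, and how scenarios affect approximability. We answer both questions for the average over scenarios.

The problem is W[1]-hard. Under the Exponential Time Hypothesis, it cannot even be solved in time $f(K)\,|I|^{K^{(1/8-\varepsilon)K^2}}$, although there are only $2^K$ job types. For rapidly decreasing processing times, the known dynamic program is optimal up to essentially a factor of two in $K$. For unbounded $K$, the approximation threshold is exactly $3/2$, and random assignment is optimal for a general class of convex machine costs. We also prove that the worst-case version is strongly NP-hard for three scenarios, and give an efficient approximation scheme for both versions.

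## 1 Introduction

On identical parallel machines, total completion time is minimized by sorting the jobs by length and dealing them out in turn [6]. Bosman, van Ee, Ergen, Imreh, Marchetti-Spaccamela, Skutella and Stougie [4] studied what happens when the assignment must be fixed before it is known which jobs will be present. Their input lists $K$ *scenarios*, each a subset of the jobs. In a given scenario, every machine processes only those of its jobs that are present. MinMaxSTC minimizes the largest total completion time of a scenario, and MinAvgSTC minimizes the average.

**Questions about scenarios.** Bosman et al. showed that both problems are easy for two scenarios, and classified them when $K$ and the number $m$ of machines are both constant. Their work raises the following questions.

1. Their exact algorithms have $K$ in the exponent. Are the problems fixed-parameter tractable in $K$, or W[1]-hard?
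2. MinAvgSTC has a $3/2$-approximation and is NP-hard to approximate within $1.011$. Where is the threshold?
3. For constant $K$ and arbitrary $m$, MinMaxSTC is weakly NP-hard. Is it strongly NP-hard, and how well can it be approximated? What happens to MinAvgSTC when the scenarios have probabilities?

This paper answers all three.

**Related work.** Bosman et al. gave a dynamic program for MinAvgSTC that is polynomial for fixed $K$ whenever some optimal schedule keeps all load differences bounded in terms of $K$. They conjectured that this is always the case. Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski [7] proved it for rapidly decreasing processing times by analyzing greedy vector balancing. None of our results assumes the conjecture. The makespan objective in the same model is treated in [13, 9], and other scenario models are surveyed in [21].

Our inapproximability proof uses the repeated 3-coloring game of Feige, Halldórsson, Kortsarz and Srinivasan [10]. The idea of covering all accepted answers by honest strategies goes back to Feige and Kilian [11]. Thresholds given by a Poisson variable are known for concave coverage [2] and congestion games [19], where a reduction can design the available choices. Here, every job may use any of $m$ interchangeable machines. Guruswami and Sinop [15] obtained a related bound for graph coloring from the 2-to-1 conjecture.

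Our parameterized lower bounds start from the hardness of bin packing due to Jansen, Kratsch, Marx and Schlotter [16], and use the ill-conditioned matrices of Alon and Vu [1].

## 2 Preliminaries

As in [4], we use the equivalent formulation with unit-length jobs whose weights are the original processing times [8]. The jobs are $[n]=\{1,\dots,n\}$, with integer weights $w_1\ge\dots\ge w_n>0$. The scenarios are $S_1,\dots,S_K\subseteq[n]$. The *type* of job $j$ is $\{k: j\in S_k\}$, and $|I|$ denotes the encoding length of an instance.

A schedule is a map $\varphi\colon[n]\to[m]$, and each machine processes its jobs in index order. The *load* of machine $i$ in scenario $k$ after job $j$ is
$$x_{ik}(j)=|\{j'\in S_k: j'\le j,\ \varphi(j')=i\}|.$$
With $w_{n+1}=0$, the cost of scenario $k$ is
$$C_k(\varphi)=\sum_{j\in S_k}w_j\,x_{\varphi(j)k}(j)=\sum_{j=1}^n(w_j-w_{j+1})\sum_{i=1}^m\binom{x_{ik}(j)+1}{2}.\tag{1}$$
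MinMaxSTC minimizes $\max_kC_k$, and MinAvgSTC minimizes $\sum_kC_k$. A schedule is *ideal* if it minimizes every $C_k$.

**Observation 1.** *Round robin on $S_k$ minimizes $C_k$. For distinct weights, a schedule minimizes $C_k$ if and only if it places each job of $S_k$ on a machine that is currently least loaded in scenario $k$. Equivalently, when $S_k$ is cut into consecutive blocks of $m$ jobs, each block goes to distinct machines.*

Indeed, each inner sum in (1) is minimal exactly when the loads differ by at most one, and round robin achieves this for all $j$.

A *greedy sequence* in $\mathbb Z^d$ starts at $0$ and makes moves $z\mapsto z+\sigma u$, where $u\in\{0,1\}^d$, $\sigma=\pm1$ and $\sigma\langle u,z\rangle\le0$. Let $\gamma(d)$ be the largest $\ell_\infty$-norm reached by such a sequence. This nondecreasing function is finite by the perceptron cycling theorem [3], and $\gamma(d)\le d^{(1/2+o(1))d^2}$ by [7]. A sequence attaining $\gamma(d)$ can therefore be found by exhaustive search. Put
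$$h(d)=(\gamma(d)+1)^d.$$

Call an instance *steep* if $w_j\ge2Kw_{j+1}$ for all $j$. In an optimal MinAvgSTC schedule of a steep instance, the load difference of any two machines follows a greedy sequence [7]. The dynamic program of [4] then needs only $h(K)$ machine configurations. It runs in time $f(K)\,|I|^{O(h(K))}$.

Throughout, $f$ in a running time denotes a computable function, and ETH is the Exponential Time Hypothesis.

## 3 Our Contribution

Tables 1 and 2 compare our results with earlier ones when $m$ is part of the input.

| | Earlier work | This paper |
|---|---|---|
| $K=3$ | weakly NP-hard [4] | strongly NP-hard |
| $K$ a parameter | FPTAS for constant $K$ and $m$ [4] | $(1+\varepsilon)$-approximation in time $f(K,1/\varepsilon)\cdot\mathrm{poly}$ |

*Table 1. MinMaxSTC. Both new results also hold for the expected cost under given scenario probabilities.*

| | Earlier work | This paper |
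|---|---|---|
| $K$ a parameter, weights at most $n$ | polynomial for constant $K$ and $m$ [4] | W[1]-hard |
| $K$ a parameter, steep weights | exponent $O(h(K))$ [4, 7] | no exponent $O(h(K/2-O(1)))$ under ETH |
| $K$ part of the input | threshold in $[1.011,\,3/2]$ [4] | threshold $3/2$ |

*Table 2. MinAvgSTC.*

Our main result is Theorem 7 in Section 6. The dynamic program of [4] remembers how many machines have each of $h(K)$ load vectors. We show that, with about twice as many scenarios, an optimal schedule can be forced to use this many classes of machines as independent counters. Thus large load differences in greedy sequences make the problem hard for every algorithm.

Section 4 determines the approximation threshold for unbounded $K$. Section 5 treats the MinMax version and gives the approximation scheme.

## 4 For Arbitrary $K$, Random Assignment is Optimal

Let $P$ be a Poisson variable with mean $1$. It describes the load of a machine when $m$ jobs are assigned at random and $m$ is large. It is NP-hard to do better, even if a perfect assignment exists.

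**Theorem 2.** *For every $\delta>0$ there is an $m$ such that the following cases are NP-hard to distinguish, on instances with $m$ machines and exactly $m$ jobs per scenario.*

* *(Yes) Some schedule puts exactly one job of every scenario on every machine.*
* *(No) For every schedule, the number $L$ of jobs of a uniformly random scenario on a uniformly random machine satisfies $\mathbb E\,g(L)\le\mathbb E\,g(P)+\delta$ for all nondecreasing concave $g\colon\mathbb Z_{\ge0}\to[0,1]$.*

The proof is in Appendix A.1.

**Corollary 3.**

*(a) For every $\varepsilon>0$, MinAvgSTC is NP-hard to approximate within $3/2-\varepsilon$. This holds for unit weights and a constant number of machines depending on $\varepsilon$.*

*(b) Let $\phi\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ be convex and increasing with $\phi(0)=0$. Suppose that jobs have sizes, and that a machine with total size $x$ in a scenario costs $\phi(x)$. For the average cost over scenarios, uniformly random assignment has expected ratio at most*
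$$\rho_\phi=\sup_{x>0}\frac{\mathbb E\,\phi(xP)}{\phi(x)},$$
*and every smaller constant ratio is NP-hard to achieve.*

Part (a) matches the $(3/2-1/(2m))$-approximation of [4] as $m$ grows.

*Proof.* Let $F(l)=l(l+1)/2$ in (a). In (b), give all jobs the same rational size $x$ and let $F(l)=\phi(xl)$. The average cost of a schedule is $m\,\mathbb EF(L)$. In the Yes case, the value $mF(1)$ is attained.

Let $F_R$ agree with $F$ up to $R$ and continue linearly with slope $a=F(R)-F(R-1)$. Then $F_R\le F$, and $G(l)=al-F_R(l)$ is nondecreasing and concave with values in $[0,G(R)]$. Since $\mathbb EL=\mathbb EP=1$, the No case gives
$$\mathbb EF(L)\ge a-\mathbb EG(L)\ge\mathbb EF_R(P)-\delta G(R).$$
Choosing $R$ large and then $\delta$ small yields any gap below $\mathbb EF(P)/F(1)$. In (a), this ratio is $3/2$. In (b), its supremum over rational $x$ is $\rho_\phi$.

For the upper bound, we use an inequality of Makarychev and Sviridenko [18]. If $Y_j\ge0$ are arbitrary random variables and the $X_j$ are independent with the same marginals, then $\mathbb E\phi(\sum_jX_j)\le\mathbb E\phi(P\sum_jY_j)$, with $P$ independent of the $Y_j$. Fix a scenario and choose a uniformly random machine of an optimal schedule. Let $Y_j$ be the size of job $j$ if it is on that machine, and $0$ otherwise. Then $\sum_jX_j$ is distributed as a machine's total size under random assignment, and the claim follows. ∎

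## 5 The MinMax Version

### 5.1 Three scenarios

Two scenarios always admit an ideal schedule [4]. However, being optimal in both can force many jobs onto one machine, and a third scenario can measure the result.

**Theorem 4.** *For $K=3$, MinMaxSTC is strongly NP-hard. So is minimizing $\sum_k\pi_kC_k$ for given probabilities $\pi_1,\pi_2,\pi_3$.*

*Proof.* It is strongly NP-hard to decide whether positive integers with sum $mA$ can be split into $m$ groups of sum $A$ [14]. For each given integer $a$, append the following jobs:

1. $m-1$ jobs of type $\{1\}$;
2. $a$ *special* jobs of type $\{1,2,3\}$, with $m-1$ jobs of type $\{1,2\}$ between any two consecutive ones;
3. $m-1$ jobs of type $\{2\}$.

Let $n$ be the total number of jobs, and set $W=n^3+1$ and $w_j=W+n-j$. Let $B_1$ and $B_2$ be the minimum values of $C_1$ and $C_2$.

In scenario 1, each special job forms a block with the $m-1$ jobs before it. In scenario 2, it forms a block with the $m-1$ jobs after it. Suppose that $C_1=B_1$ and $C_2=B_2$. By Observation 1, two consecutive special jobs of the same integer both use the one machine missed by the jobs between them. Hence all special jobs of an integer share a machine. Conversely, any choice of one machine per integer extends to a schedule with $C_1=B_1$ and $C_2=B_2$.

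If machine $i$ receives $L_i$ special jobs, then $C_3-W\sum_i\binom{L_i+1}2$ lies in $[0,n^3]$. Put $B_3=Wm\binom{A+1}2+n^3$. Then $C_3\le B_3$ if and only if all $L_i$ equal $A$. So the partition exists if and only if some schedule satisfies
$$C_k\le B_k\qquad(k=1,2,3).\tag{2}$$

Condition (2) is equivalent to
$$(B_3+1)(C_1+C_2)+C_3\le(B_3+1)(B_1+B_2)+B_3,$$
which proves the statement about probabilities.

For MinMaxSTC, multiply all weights and bounds by $m$. Put $B_k'=B_k+\sum_{j\in S_k}w_j$, $B=\max_kB'_k$ and $Z=m(B+1)+B$. For each $k$, add $m$ jobs of type $\{k\}$ with integer weight $U_k=(Z-B_k')/m>B$. These are the heaviest jobs of scenario $k$.

If two of them share a machine, the scenario costs at least $(m+1)U_k>Z$. Otherwise, each old job is delayed by exactly one, and the scenario costs $Z+C_k-B_k$. Thus the optimum is at most $Z$ if and only if (2) can be satisfied. All numbers are polynomially bounded. ∎

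### 5.2 An approximation scheme for any number of machines

Unless P = NP, Theorem 4 rules out extending the FPTAS of [4] to arbitrary $m$. An efficient approximation scheme does exist.

**Theorem 5.** *MinMaxSTC and MinAvgSTC, the latter also with scenario probabilities, can be approximated within $1+\varepsilon$ in time $f(K,1/\varepsilon)\,|I|^{O(1)}$.*

The proof, in Appendix A.2, combines linear grouping [12] with a convex relaxation in the spirit of [22].

## 6 The MinAvg Version

### 6.1 Small weights

**Theorem 6.** *MinAvgSTC is W[1]-hard with parameter $K$, even for the weights $w_j=n+1-j$. The same holds for deciding whether an ideal schedule exists. Under ETH, neither problem can be solved in time $f(K)\,n^{o(2^K/K)}$.*

For distinct weights, an ideal schedule has load differences at most one. The dynamic program of [4] therefore decides its existence in time $n^{O(2^K)}$, so the bound is nearly tight. The factor $K$ comes from a logarithmic loss in [16]; see [5] for a sharper bound for bin packing.

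### 6.2 Arbitrary weights

With large weights, finding an optimal schedule requires a much larger exponent than finding an ideal one.

**Theorem 7.** *There is a constant $c$ such that, under ETH, MinAvgSTC on steep instances with $2d+c$ scenarios cannot be solved in time $f(d)\,|I|^{O(h(d))}$. In particular, for no $\varepsilon>0$ can MinAvgSTC be solved in time*
$$f(K)\,|I|^{K^{(1/8-\varepsilon)K^2}}.$$

Recall that steep instances with $d$ scenarios *can* be solved in time $f(d)\,|I|^{O(h(d))}$.

Theorems 6 and 7 are proved in Appendix A.3 by a common reduction. The machines are divided into classes that represent bins, and each machine carries the address of its class in its load vector. For Theorem 6, a scenario stores one bit of the address. For Theorem 7, it stores a digit with $\gamma(d)+1$ values. Another $d$ scenarios run a greedy sequence to create the load differences needed to read and write these digits.

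The explicit exponent comes from the following estimate.

**Lemma 8.** $\gamma(d)\ge d^{(1/2-o(1))d}$.

*Proof.* We first claim that, with $\ell$ auxiliary coordinates that start and end at zero, greedy moves can simulate any move $z\mapsto z+\sigma u$ with $\sigma\langle u,z\rangle\le2^\ell-1$.

For $\ell=0$, this is the definition. Assume the claim for $\ell$, and let $\sigma\langle u,z\rangle\le2^{\ell+1}-1$. Use simulated unit moves to bring one more coordinate to $-\sigma2^\ell$, and extend $u$ by a $1$ in that coordinate. The signed inner product is now at most $2^\ell-1$, so the extended move can be simulated. Greedy unit moves then return the extra coordinate to zero. This proves the claim.

Take $\ell=\lceil\log_2(d^2+2)\rceil$ and $b=d-\ell$. By Alon and Vu [1], there is an invertible $A\in\{0,1\}^{b\times b}$ whose inverse has a column $z^*$ with $\|z^*\|_\infty\ge b^{(1/2-o(1))b}$. Write $z^*=A^{\mathsf T}y^*$.

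Round $ty^*$ toward zero as $t$ runs from $0$ to $1$, changing one coordinate at a time. This gives a walk of integer points $y$, each within $\ell_\infty$-distance $1$ of some $ty^*$. The points $z=A^{\mathsf T}y$ move by signed rows of $A$. Since $Az^*$ is a unit vector, they satisfy
$$\|Az\|_\infty\le1+b^2\le2^\ell-1.$$
Hence every move can be simulated. The last point has norm at least $\|z^*\|_\infty-b$. ∎

## 7 Conclusion and Open Problems

For MinAvgSTC, the number of scenarios cannot be removed from the exponent of exact algorithms, although it can be removed for approximation schemes. When $K$ is unbounded, no constant ratio beats that of random assignment.

Some finer questions remain. Theorem 7 loses a factor of two in $K$, and its instances have exponentially large weights. Is the right exponent for polynomially bounded weights closer to $2^K$? Also, Corollary 3 is tight only as $m$ grows. What is the threshold for each fixed number of machines?

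## A Appendix

### A.1 Proof of Theorem 2

**The game.** It is NP-hard to distinguish 3-colorable 5-regular graphs $(V,E)$ from 5-regular graphs in which every 3-coloring leaves a fixed positive fraction of the edges monochromatic [10].

Call $t\in E^\ell$ and $v\in V^\ell$ *incident* if $v_r\in t_r$ for all $r$. An *answer* $\alpha$ for $t$ properly 3-colors the two ends of each $t_r$, independently for each $r$. There are $6^\ell$ answers, and each restricts to a vector $\alpha|_v\in[3]^\ell$.

A strategy chooses an answer $\alpha_t$ for every $t$ and a vector $\beta_v\in[3]^\ell$ for every $v$. It wins on an incident pair if $\alpha_t|_v=\beta_v$. By parallel repetition [20], for every $\sigma>0$ there is an $\ell$ such that, in the No case, every strategy wins on at most a $\sigma$-fraction of the incident pairs. Assume $\delta<1$, and set $\theta=\delta/5$ and $\sigma=\theta^{11}$.

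**The instance.** There are $m=6^\ell$ machines and one job $(t,\alpha)$ for every $t$ and every answer $\alpha$ for $t$. For every $v$ and every map $\tau$ from $[3]^\ell$ to the $5^\ell$ tuples incident to $v$, create the scenario
$$S(v,\tau)=\bigcup_{\beta\in[3]^\ell}\{(\tau(\beta),\alpha):\alpha|_v=\beta\}.$$
It has $3^\ell2^\ell=m$ jobs. Since $\ell$ is constant, the instance has polynomial size.

**The Yes case.** Fix a proper coloring. Index the machines by $\ell$-tuples of permutations of the three colors. Applying such a tuple to the coloring gives a strategy $(\alpha_t,\beta_v)$ that always wins. Assign the jobs $(t,\alpha_t)$ to the corresponding machine.

The six permutations produce each proper coloring of an edge exactly once, so every job is assigned exactly once. In $S(v,\tau)$, the machine has exactly one job, namely the one with $t=\tau(\beta_v)$.

**The No case.** Fix a schedule. Choose a machine $i$ and an incident pair $(t,v)$ uniformly and independently. By regularity, $v$ is uniform.

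Let $X_\beta$ count the jobs $(t,\alpha)$ on machine $i$ with $\alpha|_v=\beta$. Put
$$N=\sum_\beta X_\beta,\qquad\mu_\beta=\mathbb E[X_\beta\mid i,v],\qquad\mu=\sum_\beta\mu_\beta,\qquad H=\{\beta:\mu_\beta>\theta\}.$$
Each $t$ has $m$ jobs, so $\mathbb EN=\mathbb E\mu=1$ and $\mathbb E|H|\le1/\theta$. Let $\mathcal E$ be the event that $X_\beta>0$ for some $\beta\in H$.

For fixed $i$, define a random strategy. For each $t$, choose uniformly among the answers $\alpha$ with $(t,\alpha)$ on machine $i$. For each $v$, choose a uniform element of $H$. When the relevant set is empty, choose arbitrarily.

If $\mathcal E$ holds and $N,|H|\le\theta^{-4}$, this strategy wins with probability at least $\theta^8$. Markov's inequality and the choice of $\sigma$ therefore give
$$\Pr[\mathcal E]\le\theta^4+\theta^3+\sigma\theta^{-8}\le3\theta^3.$$

Now choose $\tau$ uniformly. Given $(i,v)$, the load of $i$ in $S(v,\tau)$ is $L=\sum_\beta Y_\beta$, where the $Y_\beta$ are independent and each has the conditional distribution of $X_\beta$. A union bound gives
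$$\Pr[Y_\beta>0\text{ for some }\beta\in H]\le\Pr[|H|>\theta^{-2}]+\theta^{-2}\Pr[\mathcal E]\le4\theta.\tag{3}$$

Condition on $(i,v)$ and consider $\beta\notin H$. For every integer $z\ge0$, concavity gives
$$\mathbb E\,g(z+Y_\beta)\le g(z)+\mu_\beta\bigl(g(z+1)-g(z)\bigr).$$
So replacing these $Y_\beta$, one at a time, by Bernoulli variables with the same means cannot decrease $\mathbb E\,g(\sum_{\beta\notin H}Y_\beta)$.

By Le Cam's inequality [17], the Bernoulli sum is within total variation distance $\sum_{\beta\notin H}\mu_\beta^2\le\theta\mu$ of a Poisson variable with mean at most $\mu$. Write $P_\mu$ for a Poisson variable with mean $\mu$, and let $\Gamma(\mu)=\mathbb E\,g(P_\mu)$. This function is nondecreasing. It is also concave, because
$$\Gamma''(\mu)=\mathbb E[g(P_\mu+2)-2g(P_\mu+1)+g(P_\mu)]\le0.$$
Averaging over $(i,v)$ and using (3) and Jensen's inequality, we obtain
$$\mathbb E\,g(L)\le4\theta+\mathbb E[\Gamma(\mu)+\theta\mu]\le\Gamma(1)+\delta.\qquad∎$$

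### A.2 Proof of Theorem 5

Let $\Phi(C_1,\dots,C_K)$ be the objective, which is a maximum or a nonnegative weighted sum. Let $\varphi^*$ be an optimal schedule. Discard empty scenarios and jobs in no scenario. Fix $\eta$ with $1/\eta$ an integer and $\lambda=\sqrt{K\eta}\le1$.

We use the identity $C_k=w(S_k)+D_k$. Here $D_k$ is the sum of $\min(w_j,w_{j'})$ over the pairs of jobs in $S_k$ that share a machine.

**Grouping.** Let $s=\max\{1,\lfloor\eta m/2^{K+1}\rfloor\}$. For each type, set aside its $s-1$ heaviest jobs, or all its jobs if there are fewer. Cut the rest into consecutive groups of $s$, and also set aside an incomplete last group. At most $\eta m$ jobs are set aside in total.

Round the weights in each group up to their maximum. Sort the grouped jobs by rounded weight, preserving the order within each type. Primes refer to this rounded instance.

Map each group to the $s$ consecutive jobs of its type that end with its first job. This is an injection that preserves types and maps each job to one whose original weight is at least its rounded weight. Hence $\omega_k=w(S_k)-w'(S_k')\ge0$. Composing the injection with $\varphi^*$ gives a schedule $\psi$ with
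$$C_k'(\psi)+\omega_k\le C_k(\varphi^*).\tag{4}$$

Conversely, take any schedule $\chi$ of the rounded instance. Place the set-aside jobs on distinct consecutive machines, with a uniformly random cyclic shift. A grouped job meets one of them with probability at most $\eta$. So $D_k$ grows by at most $\eta w(S_k)$ in expectation. Choose the shift that minimizes the sum over $k$ of these increases, each divided by $w(S_k)$. The resulting schedule satisfies
$$C_k\le C_k'(\chi)+\omega_k+K\eta\,w(S_k)\quad\text{for all }k.\tag{5}$$

**Guessing part of $\psi$.** Let $G=\lceil m/(\eta s)\rceil$. Since $m/s\le2^{K+2}/\eta$, this is bounded in terms of $K$ and $\eta$. *Pin* a job if it lies in one of the first $G$ groups of its type and is among the first $1/\eta$ jobs of that group on its machine under $\psi$.

The *configuration* of a machine lists its number of pinned jobs from each of these groups. There are at most $Q=(1+1/\eta)^{2^KG}$ configurations. Let $\Delta=\max\{1,\lfloor\eta^2s/Q\rfloor\}$. Round the number of machines of each configuration down to a multiple of $\Delta$, and unpin the jobs on the surplus machines. There are at most $\eta^2s$ surplus machines, so at most $\eta s$ jobs per group are unpinned.

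Machines are interchangeable, as are the jobs within a group. We can therefore find the assignment of the pinned jobs, up to symmetry, among $(m/\Delta+1)^Q$ guesses. This number is bounded in terms of $K$ and $\eta$.

Let $F_k$ be the rounded weight of the jobs in $S'_k$ that are not pinned. These jobs are of three kinds.

* Jobs beyond the first $G$ groups have rank above $m/\eta$ in $S_k'$. Their weight is at most $\eta$ times the round robin cost, hence at most $\eta C_k'(\psi)$.
* Jobs beyond the first $1/\eta$ of their group on a machine have total weight at most $\eta C_k'(\psi)$.
* Jobs unpinned on surplus machines have total weight at most $\eta w'(S_k')$.

Thus $F_k\le3\eta C_k(\varphi^*)$ for the correct guess.

**Completing the schedule.** For a fractional assignment $y$, define the loads $x_{ik}(j)$ by linearity, and put
$$\|y\|_k^2=\sum_j(w_j'-w_{j+1}')\sum_ix_{ik}(j)^2,\qquad Z_k(y)=\tfrac12\bigl(\|y\|_k^2+w'(S_k')\bigr)+\omega_k.$$
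Here $\|\cdot\|_k$ is a seminorm. By (1), $Z_k=C_k'+\omega_k$ on integral assignments.

Minimize the convex function $\Phi(Z(y))$, within a factor $1+\eta$, over the fractional assignments that respect the pinned jobs. This takes polynomial time. By (4), the correct guess gives value at most $(1+\eta)\mathrm{OPT}$.

Rounding the jobs independently according to $y$ gives an integral $\hat y$ with $\mathbb E\|\hat y-y\|_k^2\le F_k$. Apply the method of conditional expectations to the quadratic function $\sum_{k:F_k>0}\|\hat y-y\|_k^2/F_k$. This yields $\|\hat y-y\|_k^2\le KF_k$ for all $k$. Since
$$\|\hat y\|_k^2\le(1+\lambda)\|y\|_k^2+(1+1/\lambda)\|\hat y-y\|_k^2,$$
we get $Z_k(\hat y)\le(1+\lambda)Z_k(y)+3\lambda C_k(\varphi^*)$.

By (5), the best schedule over all guesses costs at most
$$\bigl((1+\lambda)(1+\eta)+3\lambda+\lambda^2\bigr)\mathrm{OPT}.$$
A sufficiently small $\eta=\Theta(\varepsilon^2/K)$ completes the proof. ∎

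### A.3 Proofs of Theorems 6 and 7

We reduce from Unary Bin Packing, which asks whether items with given positive integer sizes fit into $q$ bins of capacity $B$, with all numbers in unary. It is W[1]-hard with parameter $q$. Under ETH, it has no $f(q)\,|I|^{o(q/\log q)}$ algorithm [16].

**Programs.** For $T\subseteq[K]$, the *$T$-load* of a machine is the sum of its current loads in the scenarios of $T$. A *step* $(T,s,\theta)$, with $T\ne\emptyset$ and $\theta\in\mathbb Z_{\ge0}$, consists of $s$ consecutive jobs of type $T$. A schedule *executes* the step if it puts these jobs on $s$ distinct machines whose $T$-load before the step is $\theta$.

A step in a sequence is *safe* if, in every schedule that executes all earlier steps, all machines have $T$-load at least $\theta$ before it. A *program* is a sequence of safe steps. It is *executable* if some schedule executes all its steps.

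**Lemma 9.** *Given a program, one can compute in polynomial time steep weights and a bound $Z$ such that the program is executable if and only if some schedule has $\sum_kC_k\le Z$.*

*Proof.* For a job $j$ in step $(T,s,\theta)$, let $c_j$ be the $T$-load of its machine just after $j$ is placed. Then $\sum_kC_k=\sum_jw_jc_j$. Put
$$c_j^*=\theta+|T|,\qquad M=2K\max_jc_j^*,\qquad w_j=M^{n-j},\qquad Z=\sum_jw_jc_j^*.$$
A schedule executes all steps exactly when $c_j=c_j^*$ for all $j$, and it then costs $Z$. Otherwise, let $j$ be the first index with $c_j\ne c_j^*$. Safety gives $c_j\ge c_j^*+1$. The cost therefore exceeds $Z$ by at least $w_j-\sum_{j'>j}w_{j'}c_{j'}^*>0$. ∎

**Storing sets.** Call a number *known* if the reduction can compute it and it is the same in all executions of the preceding steps.

A scenario *holds* a set $F\subseteq[m]$ if its load is $b$ on $F$ and $b+1$ elsewhere, where the *base* $b$ and the size $|F|$ are known. A scenario is *level* if all its loads are equal. A level scenario holds $[m]$. A scenario whose set has become empty is level and can be reused.

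Suppose that the scenarios in $T$ hold $F_1,\dots,F_r$, and let $\theta$ be the sum of their bases. For $s\le\min_l|F_l|$, the step $(T,s,\theta)$ is safe. We call it a *set step*. Its executions correspond to the choices of a set $X\subseteq\bigcap_lF_l$ of size $s$. Afterwards, the scenarios hold the sets $F_l\setminus X$. Steps with $s=0$ are omitted.

Set steps provide the following operations.

* **Erase.** Apply a step with $s=|F|$ to the scenario holding $F$.
* **Complement and copy.** Include some level scenarios in that step. They then hold $[m]\setminus F$. Repeating the operation on one of them gives copies of $F$.
* **Guess.** To guess a set $X$ of known size inside an intersection of stored sets or their complements, apply a set step to copies of them and one level scenario. The latter then holds $[m]\setminus X$. Complement it and erase the copies.

A guess of size $s$ also tests that the intersection has at least $s$ elements. If the size of the intersection is known, a guess of that size computes it. Using complements, we can likewise compute differences and unions of known size.

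**Lemma 10.** *Let $X$ and $G$ be stored, nonempty, proper subsets of $[m]$. There is a sequence of $O(|X|)$ set steps, using $O(1)$ further scenarios, that can be executed if and only if $X\subseteq G$ or $X\cap G=\emptyset$. It preserves the stored sets.*

*Proof.* Guess a singleton $\{y\}\subseteq[m]\setminus X$ and make a copy $Y$ of $X$. Repeat the following $|X|$ times: guess $\{x\}\subseteq Y$, remove it from $Y$, and test that $\{x,y\}$ meets both $G$ and its complement. Erase temporary sets after use.

The tests succeed exactly when $G$ separates $y$ from every element of $X$. Such a $y$ exists exactly in the two stated cases. ∎

**The reduction.** Choose $N\ge2$ and $d\ge1$ with $N^d\ge q$. We may assume that every item has size at most $B$ and that the total size is at most $qB$. Add $N^d-q$ items of size $B$, and then unit items until the total size is $m=N^dB$. This gives an equivalent instance with $N^d$ bins.

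The program uses $m$ machines and has two phases.

1. For each *address* $\alpha\in\{0,\dots,N-1\}^d$, guess a set $G_\alpha$ of $B$ machines among those that have no address yet. *Write* $\alpha$ on these machines.
2. Set $U=[m]$. For each item, of size $a$ say, guess $X\subseteq U$ with $|X|=a$ and remove it from $U$. Then, for each $r\in[d]$ and $v=0,\dots,N-1$, *read* the set
$$G_{r,v}=\bigcup_{\alpha:\,\alpha_r=v}G_\alpha$$
and apply Lemma 10 to $X$ and $G_{r,v}$.

Each $G_{r,v}$ has known size $m/N$. The tests for an item can be passed exactly when all machines in $X$ have the same address. The sets $X$ are disjoint, and each address has $B$ machines. So the program is executable if and only if the items can be packed.

Apart from the addresses, only $O(1)$ sets are stored at any time. It remains to implement writing and reading.

*Proof of Theorem 6.* Take $N=2$ and $d=\lceil\log_2q\rceil$, assuming $q\ge2$. For each $r$, one scenario holds the union of the sets $G_\alpha$ with $\alpha_r=1$ written so far. Writing is a disjoint union, and reading is a copy or a complement. The program has $K=d+O(1)$ scenarios and polynomially many jobs, and it consists of set steps only.

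Give the jobs the weights $w_j=n+1-j$. As long as a schedule follows the program, each scenario of the next job holds a nonempty set, and this is its set of least loaded machines. By Observation 1, a schedule therefore executes the program if and only if it is ideal.

An ideal schedule exists if and only if the MinAvgSTC optimum equals the sum of the $K$ round robin costs. Since $2^K/K=O(q/\log q)$, all claims follow from [16]. ∎

For Theorem 7, write $\gamma=\gamma(d)$. We use $d$ *register* scenarios and $d$ *work* scenarios. The next lemma is the only operation needed on registers.

**Lemma 11.** *Suppose that the work scenarios are level, a nonempty set $F$ is stored, and a register has load $b+e_i$ on machine $i$, where $b$ is known and all $e_i\ge0$. Let*
$$v=\min_{i\in F}e_i,\qquad X=\{i\in F:e_i=v\}.$$
*Suppose that $v$ and $|X|$ are known and $v\le\gamma$. Then there is a sequence of at most $f(d)$ safe steps, using $O(1)$ further scenarios, that can always be executed. Every execution stores $X$, increases the register by one exactly on $X$, and leaves the work scenarios level. Other registers and stored sets are preserved.*

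*Proof.* Fix a greedy sequence in $\mathbb Z^d$ whose last point has coordinate $p$ equal to $\gamma$. Such a sequence exists because the negative of a greedy sequence is greedy.

If $F\ne[m]$, we first run this sequence in the work scenarios. When the sequence is at $z$, the vector of work loads will be $y$ on every machine in $F$ and $y+z$ on every other machine, for a known $y$. This holds initially. Consider a move $z\mapsto z+\sigma u$.

* If $\sigma=1$, then $\langle u,z\rangle\le0$. Let $T$ consist of the work scenarios in the support of $u$ and a scenario holding a copy of $[m]\setminus F$. The machines outside $F$ have a common known $T$-load $\theta$, and those in $F$ have a strictly larger one. The step $(T,m-|F|,\theta)$ is safe, and its executions give one job to each machine outside $F$. This replaces $z$ by $z+u$.
* If $\sigma=-1$, then $\langle u,z\rangle\ge0$. Use a copy of $F$ and $|F|$ jobs instead. Now each machine in $F$ receives one job. This replaces $y$ by $y+u$ and $z$ by $z-u$.

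In both cases, the scenario holding the copy becomes level. At the end, work scenario $p$ has load exactly $\gamma$ higher outside $F$ than on $F$. If $F=[m]$, this part is skipped.

Now let $T$ consist of the register, work scenario $p$, a scenario holding a copy of $F$, and a level scenario. For a known $\theta_0$, the $T$-load is $\theta_0+e_i$ on each $i\in F$, and at least $\theta_0+\gamma+1$ elsewhere.

Hence the step $(T,|X|,\theta_0+v)$ is safe, and its executions use exactly the machines in $X$. It increases the register as required and leaves $[m]\setminus X$ in the formerly level scenario. Complement this set and erase what remains of the copy of $F$.

Finally, the multiset of loads in each work scenario is known. Level each of them by repeated steps in that scenario alone, giving one job to each least loaded machine. The number of steps is bounded in terms of $d$. ∎

*Proof of Theorem 7.* Take $N=\gamma(d)+1$, so that $N^d=h(d)$. Register $r$ stores digit $r$ of each machine's address as its excess load $e_i$. Initially all excesses are zero.

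To write $\alpha$, apply Lemma 11 to register $r$ with $F=G_\alpha$ exactly $\alpha_r$ times, for each $r$. In these calls, $X=G_\alpha$ and $v=0,\dots,\alpha_r-1$.

To read register $r$, start with $F=[m]$. For $v=0,\dots,\gamma$, apply Lemma 11, use the returned set, and remove it from $F$. Before call $v$, the set $F$ consists of the machines with digit at least $v$, and their excesses have not changed during this scan. So the call returns $G_{r,v}$, whose size is known. After the scan, every machine has been incremented exactly once. Increasing $b$ by one restores the representation.

The program uses $2d+c_0$ scenarios, for an absolute constant $c_0$, and has $f(d)\,B^{O(1)}$ jobs. By Lemma 9, Unary Bin Packing with at most $h(d)$ bins thus reduces, in time $f(d)\,|I|^{O(1)}$, to steep MinAvgSTC with $2d+c_0$ scenarios.

Put $c=c_0+4$, and suppose that the algorithm excluded in the theorem exists. For large $q$, let $D$ be minimal with $h(D)\ge q$. The reduction produces $2(D-2)+c$ scenarios, so bin packing can be solved with exponent $O(h(D-2))$. By monotonicity of $\gamma$ and Lemma 8,
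$$h(D-2)\le\frac{h(D-1)}{\gamma(D-1)+1}=o\!\left(\frac{h(D-1)}{\log h(D-1)}\right).$$
Since $h(D-1)<q$, the exponent is $o(q/\log q)$. This contradicts ETH by [16].

Finally, for $K=2d+c$, Lemma 8 gives
$$h(d)\ge d^{(1/2-o(1))d^2}=K^{(1/8-o(1))K^2},$$
which proves the second statement. ∎
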